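# Optimal Probabilistic Tree Embeddings Are Hard at Every Distortion Above One

Claude

*Autonomous unpublished manuscript*

## Abstract

A probabilistic tree embedding replaces a finite metric by a random tree that shortens no distance and stretches every distance by a factor of at most $c$ in expectation. The best $c$ that works for all $n$-point metrics is well understood. We study the best $c$ for a *given* metric.

We show that deciding whether distortion $c$ is achievable is NP-complete for every fixed rational $c>1$. This holds for embeddings into ultrametrics, into arbitrary trees, and into the spanning trees of a given graph. For 2-hierarchically separated trees it holds for every $c\ge 5/3$. None of these four optima has a polynomial-time approximation scheme unless P = NP. Moreover, it is NP-hard to tell whether a metric embeds as it stands or only after a constant fraction of its points is discarded. This answers a question of Chawla, Filtser, Sheridan and Trachtenberg.

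The proofs adapt a method of Koutecký, Melissinos, Vu and Sabater, which moves hardness from a pricing problem back to its configuration LP.

## 1 Introduction

Many problems in network design and online computation are much easier on trees than on general metrics. The standard way to exploit this is to replace the input metric by a random tree that shortens no distance and stretches each distance by a bounded factor in expectation [2, 5]. An algorithm for trees then carries over at the price of this factor, the *distortion*. Every $n$-point metric admits distortion $O(\log n)$, and this is tight [10].

A particular metric may admit a far smaller distortion, and one would like to compute it. Munagala, Sankar and Taylor [19] approximate the optimum within a constant factor when the trees are ultrametrics. Chawla, Filtser, Sheridan and Trachtenberg [8] extend this to embeddings that may discard a few *outliers*. They ask whether it is NP-hard to find the fewest outliers for a probabilistic embedding into hierarchically separated trees (HSTs) with a small fixed distortion. To our knowledge, hardness was open even for computing the optimal distortion exactly, without outliers.

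The optimal distortion is the value of a linear program with one variable per tree. Its pricing problem is a version of the classical optimum communication tree problem. Hard pricing does not by itself make an LP hard, however. Koutecký, Melissinos, Vu and Sabater [17] recently overcame this obstacle for election bribery. We bring their approach to metric embeddings.

### 1.1 Our Contribution

Formal definitions are in Section 2.

**Techniques.** The hardness proofs of [17] have three stages. They show that pricing is hard, transfer this to a *margin* version of the LP whose right-hand side is free, and remove the margins by padding the instance. We follow these stages, with two changes.

First, the transfer in [17] runs the ellipsoid method on exact LP values, so it gives no constant gap. We arrange that good solutions of the pricing problem come in triples whose average meets margins known in advance. One query to the margin problem then suffices, and the gap survives.

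Second, in our LP the distances are the right-hand side, and they also determine which trees are allowed. Changing a margin therefore changes the columns. Our padding shortens only a sparse, pseudorandom set of pairs. These pairs enforce the margins on average, and they are too few to admit substantially better trees.

**Hardness.** For ultrametrics, trees and spanning trees we obtain a dichotomy. Distortion $1$ can be recognized in polynomial time (Proposition 2), and every rational distortion $c>1$ is NP-complete (Corollary 1). There is also an absolute constant $\delta>0$ such that approximation within $1+\delta$ is NP-hard. This holds even for metrics with distances $1$ and $2$, and, for spanning trees, even for unweighted graphs. The constant comes from the PCP theorem and is small.

**Outliers.** For every fixed $c\ge5/3$, it is NP-hard to distinguish metrics that embed into 2-HSTs with no outliers from metrics that need linearly many, even at distortion $(1+\delta)c$ (Corollary 2). So the answer to the question of [8] is yes, and the number of outliers cannot be approximated within any factor.

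| target | known approximation ratio | NP-complete for | NP-hard ratio |
|---|---|---|---|
| ultrametrics | $O(1)$ [19] | **every $c>1$** | **$1+\delta$** |
| 2-HSTs | $O(1)$ [19] | **every $c\ge 5/3$** | **$1+\delta$** |
| trees | $O(\log n)$ [10] | **every $c>1$** | **$1+\delta$** |
| spanning trees | $O(\log n\log\log n)$ [1] | **every $c>1$** | **$1+\delta$** |

*Table 1. Computing the optimal distortion. Bold entries are proved here; $c$ is rational.*

### 1.2 Related Work

**The linear program.** Alon, Karp, Peleg and West [2] view the problem as a zero-sum game between trees and edges. Charikar, Chekuri, Goel, Guha and Plotkin [7] use the LP to turn algorithms for communication trees into embeddings. The optimum communication spanning tree problem is due to Hu [15] and is NP-hard [16].

**Instance-optimal algorithms.** Krauthgamer and Roughgarden [18] approximate optimal random partitions at a single scale. The algorithms of [19] and [8] treat all scales at once. Corollary 2 shows that an algorithm approximating the number of outliers must lose a constant factor in distortion.

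**Deterministic embeddings.** Finding a single spanning tree of small stretch is NP-hard [6], as is minimizing the number of outliers for several deterministic embedding problems [21, 9]. These results do not apply to distributions over trees. Conversely, the best single ultrametric can be found in polynomial time [11], so for ultrametrics it is randomization that makes the problem hard.

**Hardness from pricing.** The idea of deriving hardness of an LP from hardness of pricing goes back to Grötschel, Lovász and Schrijver [14]. Altschuler and Boix-Adserà [4] apply it to multimarginal optimal transport. Making yes-instances have a balanced distribution of solutions is an idea used for chromatic and domatic numbers [13, 12].

## 2 Preliminaries

**Trees.** Let $(X,d)$ be a finite metric space. A *tree on $X$* is a tree $T$ with nonnegative edge lengths whose nodes include $X$. It *dominates* $d$ if $d_T(x,y)\ge d(x,y)$ for all $x,y\in X$.

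For $k\ge1$, a *$k$-HST* is a rooted tree with leaf set $X$ and nonnegative node labels. Leaves have label $0$, and the label of a child is at most $1/k$ times that of its parent. The distance between two leaves is the label of their lowest common ancestor. A 1-HST is an *ultrametric*. Every $k$-HST is a tree on $X$: give each edge half the difference of its labels as its length.

**Embeddings.** A distribution over dominating trees has *distortion at most $c$* if
$$\mathbb E\, d_T(x,y)\le c\,d(x,y)\qquad\text{for all }x,y\in X.$$
We write $D_{\rm tree}(X)$ for the optimal distortion over all trees and $D_k(X)$ for the optimum over $k$-HSTs. For a connected graph $G$ with positive edge lengths and its shortest-path metric, $D_{\rm span}(G)$ is the optimum over spanning trees. Thus $D_{\rm tree}\le D_1\le D_k\le D_2$ for $1\le k\le2$, and $D_{\rm tree}\le D_{\rm span}$.

Let $\mathrm{out}_{k,c}(X)$ be the least number of points whose removal leaves a set $X'$ with $D_k(X')\le c$.

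### 2.1 The Configuration LP

The optimal distortion is the value of
$$\min\Big\{c:\ \sum_T p_T\,d_T(x,y)\le c\,d(x,y)\ \ \forall x,y,\quad \sum_T p_T=1,\quad p\ge0\Big\},$$
where $T$ ranges over the dominating trees of the given class. The dual has a weight for each pair of points, and it leads to the following pricing problem.

> **Tree Pricing**
> *Input:* A metric $(X,d)$ and a distribution $\omega$ on pairs of points.
> *Output:* A dominating tree minimizing $\mathbb E_{(x,y)\sim\omega}\,d_T(x,y)$.

The margin version separates the two roles of $d$.

> **Margin Embedding**
> *Input:* A metric $(X,d)$ and margins $\Delta(x,y)$ for some pairs of points.
> *Output:* A distribution over dominating trees with $\mathbb E\,d_T(x,y)\le\Delta(x,y)$ on these pairs, if one exists.

### 2.2 Exact Hitting Sets

Our source of hardness is the following form of the PCP theorem.

**Proposition 1** ([12], building on [20]). *There is $\gamma_0>0$ for which it is NP-hard to distinguish 5-regular graphs that are 3-colorable from 5-regular graphs in which every 3-coloring leaves at least a $\gamma_0$ fraction of the edges monochromatic.*

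A *triple system* $(U,\mathcal E)$ is a family $\mathcal E$ of 3-element subsets of $U$. A set $H\subseteq U$ *fails* on $e\in\mathcal E$ if $|H\cap e|\neq1$. It is an *exact hitting set* if it fails on no triple.

**Lemma 1.** *There is $\gamma\in(0,1)$ for which it is NP-hard to distinguish the following cases, for triple systems in which every element lies in at least one and at most six triples.*

- *Yes: $U$ can be partitioned into three exact hitting sets $H_0,H_1,H_2$.*
- *No: every $H\subseteq U$ fails on at least $\gamma|\mathcal E|$ triples.*

*Proof.* Let $G$ be a 5-regular graph with $n$ vertices. Take an element $(z,i)$ for every vertex or edge $z$ and every $i\in\mathbb Z_3$. Take a triple $\{(v,0),(v,1),(v,2)\}$ for each vertex $v$, and a triple $\{(u,i),(v,i),(uv,i)\}$ for each edge $uv$ and each $i$. Every element lies in one or six triples, and $|\mathcal E|=17n/2$.

Given a proper coloring $\chi$, let $\chi(uv)$ be the color that differs from $\chi(u)$ and $\chi(v)$. The sets $H_j=\{(z,\chi(z)+j)\}$, $j\in\mathbb Z_3$, are exact hitting sets and partition $U$.

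Conversely, suppose that $H$ fails on $\varphi$ triples. Give $v$ color $i$ if $(v,i)$ is the only element of $H$ in the triple of $v$, and color the remaining vertices arbitrarily. For each monochromatic edge, $H$ fails on the triple of an endpoint or on one of the edge's own triples. So at most $5\varphi$ edges are monochromatic. In the no-case this gives $\varphi\ge\gamma_0n/2$, and we take $\gamma=\gamma_0/17$. ∎

## 3 Positive Results

We record the standard facts needed for the dichotomy.

**Proposition 2.** *For $D_{\rm tree}$, $D_{\rm span}$ and $D_k$ with rational $k\ge 1$, deciding whether the optimum is at most a rational $c$ is in NP. For $c=1$ it is in P.*

*Proof.* Distortion $1$ forces the random tree to be isometric. Isometric trees and HSTs are recognized by the four-point and three-point conditions, together with a comparison of labels. Isometric spanning trees are recognized in [6].

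For general $c$, Carathéodory's theorem reduces the support to at most $|X|^2$ trees. After suppressing superfluous nodes, each has $O(|X|)$ nodes. The certificate lists their shapes.

To verify it, introduce a probability $p_i$ for each shape and a vector $z_i$ of its edge lengths or labels, scaled by $p_i$. The conditions $\sum_i p_i=1$, $d_{z_i}\ge p_id$ and $\sum_i d_{z_i}\le cd$ are linear. So are the label ratios of an HST and the prescribed lengths of a spanning tree. Shapes with $p_i=0$ can be dropped. Verification is therefore a linear program of polynomial size. ∎

## 4 Hardness Results

Both main theorems come from one construction.

**Theorem 1.** *There is an absolute constant $\delta>0$ with the following property. For all rationals $\beta\in(0,1]$ and $c\ge1+2\beta/3$, it is NP-hard to distinguish the following cases for a given metric $(X,d)$.*

- *Yes: the uniform distribution over some three dominating $(1+\beta)$-HSTs has distortion at most $c$.*
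- *No: $D_{\rm tree}(X')>(1+\delta\beta)c$ for every $X'\subseteq X$ with $|X'|\ge(1-\delta)|X|$.*

*For $\beta=1$ and $c=5/3$, all distances are $1$ or $2$.*

**Theorem 2.** *For the same $\delta$ and all rationals $\beta\in(0,1]$ and $c\ge1+4\beta/3$, it is NP-hard to distinguish graphs with $D_{\rm span}\le c$ from graphs with $D_{\rm tree}>(1+\delta\beta)c$. For $\beta=1$ and $c=10/3$, the graphs are unweighted.*

**Corollary 1.** *For every rational $c>1$, each of the questions $D_1\le c$, $D_{\rm tree}\le c$ and $D_{\rm span}\le c$ is NP-complete. For rational $k\in(1,2]$, the question $D_k\le c$ is NP-complete for every rational $c\ge(2k+1)/3$. All of these optima are NP-hard to approximate within a factor $1+\delta$.*

**Corollary 2.** *Let $k\in[1,2]$, and let $c\ge5/3$ be rational. It is NP-hard to distinguish $\mathrm{out}_{k,c}(X)=0$ from $\mathrm{out}_{k,(1+\delta)c}(X)>\delta|X|$.*

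Throughout this section, $\beta\in(0,1]$ is fixed and
$$R:=1+\beta,\qquad \Delta:=1+2\beta/3 .$$

### 4.1 Hardness of Pricing

Let $(U,\mathcal E)$ be a triple system from Lemma 1. An element shares a triple with at most 12 others. We can therefore greedily assign *slopes* $s(u)\in\{0,\dots,12\}$ that are distinct within every triple.

Let $m>13$ be a prime, to be fixed later as a constant. Put $F=\mathbb Z_m$ and $\theta_s=(1,s)\in F^2$. A *line of slope $s$* is a set $p+F\theta_s$. Two lines of different slopes meet in exactly one point.

Our points are
$$X:=\mathcal E\times F^2,$$
and we call $p$ the *position* of $(e,p)$. For each $u\in U$ and each line $L$ of slope $s(u)$, define a *cluster* of that slope by
$$A(u,L):=\{(e,p): u\in e,\ p\in L\}.$$
A cluster has at least $m$ points, and at most six of them share a position. Every point lies in exactly three clusters, and these have different slopes.

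For distinct $x,y$, put $d_0(x,y)=1$ if they share a cluster and $d_0(x,y)=R$ otherwise. This is a metric because $R\le2$.

The pricing weights $\omega$ are defined by sampling. Choose a cluster $A$ with probability $|A|/(3|X|)$, and then choose $x,y\in A$ independently and uniformly. We measure how much a tree saves on a pair by
$$\kappa_T(x,y):=\max\{0,\ R-d_T(x,y)\}.$$

The padding will replace $d_0$ by a smaller metric, so we prove the lower bound for a class of metrics. For an integer $K\ge1$, call a metric $d$ on $X$ *$K$-thin* if both of the following hold.

- **(T1)** For every point $x$, each cluster contains at most $K$ points $y$ with $d(x,y)<1$.
- **(T2)** No set of diameter less than $R$ has more than $K$ points in each of two clusters of different slopes.

**Lemma 2.** *Suppose that $(U,\mathcal E)$ is a no-instance and $d$ is $K$-thin. Then every tree $T$ dominating $d$ satisfies*
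$$\mathbb E_\omega\,\kappa_T\ \le\ \frac\beta3-\frac{\beta\gamma}{96}+\frac{6K}{m}.$$

The idea is that a tree, however it is shaped, lets each point be near a large part of only one of its three clusters. A cluster that attracts a fraction $f$ of its points saves on about an $f^2$ fraction of its pairs. The total saving approaches $\beta/3$ only if almost every $f$ is near $0$ or $1$. The clusters with $f$ near $1$ then describe an almost exact hitting set.

*Proof.* Root $T$ anywhere, and order $X$ by nondecreasing distance from the root. Call two distinct points *close* if their distance in $T$ is less than $R$. Let $B(x)$ be the set of points that precede $x$ and are close to it. The first claim is the usual elimination ordering for powers of trees.

**Claim 1.** *The points of $B(x)$ are pairwise close.*

*Proof of the claim.* Let $y,z\in B(x)$. Let $a$ be the lowest common ancestor of $x$ and $y$, and $b$ that of $x$ and $z$. By symmetry, assume that $a$ equals $b$ or lies above it. Then $a$ is an ancestor of both $x$ and $z$. Since $z$ is no deeper than $x$, we have $d_T(a,z)\le d_T(a,x)$. Hence
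$$d_T(y,z)\le d_T(y,a)+d_T(a,x)=d_T(x,y)<R. \qquad\diamond$$

Say that $x$ *joins* a cluster $A\ni x$ if $|B(x)\cap A|>K$. By Claim 1 and domination, $B(x)$ has $d$-diameter less than $R$. So by (T2), each point joins at most one cluster. Let $n_A$ be the number of points that join $A$, and put $f_A=n_A/|A|$.

**Claim 2.** *For independent uniform $x,y\in A$, we have $\mathbb E\,\kappa_T(x,y)\le\beta f_A^2+6K/m$.*

*Proof of the claim.* Count the close pairs in $A$ by their later point $x$. If $x$ does not join $A$, it contributes at most $K$ pairs. Otherwise, list $B(x)\cap A$ in order as $y_1,y_2,\dots$. By Claim 1, $B(y_i)$ contains $y_1,\dots,y_{i-1}$, so $y_i$ joins $A$ whenever $i\ge K+2$. Thus $x$ contributes at most $K+1$ pairs whose other point does not join $A$.

It follows that $A$ contains at most $n_A^2+2(K+1)|A|$ ordered close pairs. On pairs with $d(x,y)\ge1$, the function $\kappa_T$ is at most $\beta$, and it vanishes unless the pair is close. By (T1), at most $K|A|$ ordered pairs have $d(x,y)<1$, and on these $\kappa_T\le2$. The expectation is therefore at most $\beta f_A^2+(4K+2)/|A|$, which proves the claim. ⋄

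Put $Q:=\frac1{|X|}\sum_A n_Af_A$. Averaging Claim 2 over the clusters gives
$$\mathbb E_\omega\,\kappa_T\le\beta Q/3+6K/m.$$
It remains to bound $Q$.

**Claim 3.** $Q\le1-\gamma/32$.

*Proof of the claim.* For a point $x$, let $f_1(x)\ge f_2(x)\ge f_3(x)$ be the values $f_A$ of its three clusters. Each point joins at most one cluster, so for uniform $x\in X$,
$$Q\le\mathbb E f_1,\qquad \mathbb E(f_1+f_2+f_3)=\frac1{|X|}\sum_An_A\le1 .$$
The nonnegative function $\eta:=1-f_1+f_2+f_3$ therefore has mean at most $2(1-Q)$. For a triple $e$, let $\eta_e$ be the mean of $\eta(e,p)$ over $p\in F^2$.

For $u\in U$, let $\mu_u$ be the mean of $f_{A(u,L)}$ over the $m$ lines $L$ of slope $s(u)$. Put $H:=\{u:\mu_u>1/2\}$. We show that $H$ does not fail on $e=\{u,v,w\}$ if $\eta_e<1/16$.

For uniform $p$, the lines through $p$ of two different slopes are independent and uniform. Taking expectations over the points $(e,p)$ gives
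$$\sigma_1:=\mu_u+\mu_v+\mu_w=\mathbb E(f_1+f_2+f_3)\ge1-\eta_e>\tfrac{15}{16},$$
$$\sigma_2:=\mu_u\mu_v+\mu_u\mu_w+\mu_v\mu_w=\mathbb E(f_1f_2+f_1f_3+f_2f_3)\le2\eta_e<\tfrac18 .$$
If $|H\cap e|\ge2$, then $\sigma_2>1/4$. If $H\cap e=\emptyset$, then $\mu_u^2+\mu_v^2+\mu_w^2\le\sigma_1/2$, and so
$$\sigma_2\ge\tfrac12\sigma_1\big(\sigma_1-\tfrac12\big)>\tfrac{105}{512}>\tfrac18 .$$
Both cases are impossible, so $|H\cap e|=1$.

Since we have a no-instance, at least a $\gamma$ fraction of the triples have $\eta_e\ge1/16$. Hence $2(1-Q)\ge\gamma/16$. ⋄

Substituting Claim 3 into the bound on $\mathbb E_\omega\kappa_T$ proves the lemma. ∎

### 4.2 The Bridge: Pricing to Margins

Lemma 2 bounds an average over pairs, whereas margins must be met on every pair. A single good tree does not meet them. The three hitting sets of a yes-instance supply three trees that do so together.

**Lemma 3.** *If $(U,\mathcal E)$ is a yes-instance, there are three $R$-HSTs $T_0,T_1,T_2$ that dominate $d_0$, have diameter at most $R$, and satisfy*
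$$\tfrac13\sum_j d_{T_j}(x,y)\le\Delta\qquad\text{whenever $x$ and $y$ share a cluster.}$$

*Proof.* Since $H_j$ is an exact hitting set, the clusters $A(u,L)$ with $u\in H_j$ partition $X$. Let $T_j$ have a root with label $R$ and one child with label $1$ for each of these clusters. The leaves below a child are the points of its cluster. Then $T_j$ dominates $d_0$.

If $x,y\in A(u,L)$, then $u$ belongs to one of the sets $H_j$, and $d_{T_j}(x,y)\le1$ for that $j$. The average is therefore at most $(1+2R)/3=\Delta$. ∎

Give margin $\Delta$ to every pair that shares a cluster. In a yes-instance, Lemma 3 meets these margins. In a no-instance, $d_T\ge R-\kappa_T$ and Lemma 2 give, for every tree dominating a $K$-thin metric,
$$\mathbb E_\omega\,d_T\ \ge\ \Delta+\frac{\beta\gamma}{96}-\frac{6K}m .$$
The metric $d_0$ is 78-thin, by Lemma 4 below with an empty list. So for large $m$, no distribution meets the margins. Thus Margin Embedding inherits the gap of Tree Pricing.

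### 4.3 Removing the Margins

Fix $c\ge\Delta$ and put $\ell:=\Delta/c\le1$. A margin $\Delta$ becomes a distortion constraint if its pair is at distance $\ell$. We cannot move every pair in a cluster to that distance, because much better trees would then dominate the metric. We shorten only a sparse set of pairs.

Let $S$ be a list of nonzero elements of $F$. For all $u\in U$, all triples $e,e'\ni u$ (possibly equal), all $p\in F^2$ and all $t\in S$, join
$$(e,p)\quad\text{and}\quad(e',\,p+t\theta_{s(u)})$$
by a *short edge* of length $\ell$. Its endpoints are distinct and share a cluster. Also join every two points $x\ne y$ by an edge of length $d_0(x,y)$. Let $d$ be the resulting shortest-path metric. Then $d\le d_0$, and $d=\ell$ on short edges.

We need two facts: $d$ is still thin, and the short edges represent their clusters faithfully.

**Lemma 4.** *Let $r=\lceil2/\ell\rceil$. The metric $d$ is $K$-thin for $K=78\,(26|S|+1)^r$.*

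*Proof.* Let $Z\subseteq F^2$ consist of all sums of at most $r$ vectors of the form $\pm t\theta_s$, with $t\in S$ and $0\le s\le12$. Then $0\in Z$ and $78|Z|\le K$.

Consider points at positions $p$ and $p'$. A path of length less than $1$ between them uses only short edges, and at most $r$ of them. So $p-p'\in Z$. A cluster has at most $6|Z|$ points at such positions $p'$, which proves (T1).

A path of length less than $R\le2$ uses at most $r$ short edges and at most one other edge. That other edge has length $1$, so its endpoints share a cluster. Hence
$$p-p'\in z+F\theta_s\qquad\text{for some }z\in Z\text{ and }s\in\{0,\dots,12\}.\tag{1}$$

Suppose that a set of diameter less than $R$ has more than $K$ points in each of two clusters. Let their lines be $L$ and $L'$, of different slopes. Then the set occupies $h:=13|Z|+1$ distinct positions in the first cluster and $h$ in the second. All $h^2$ resulting pairs $(p,p')\in L\times L'$ satisfy (1).

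Fix $z$ and $s$. If $s$ is not the slope of $L$, then (1) determines $p$ from $p'$. Otherwise $s$ is not the slope of $L'$, and (1) determines $p'$ from $p$. So each choice of $(z,s)$ accounts for at most $h$ pairs. This gives $h^2\le13|Z|h$, a contradiction, and proves (T2). ∎

For nonempty $S$, define a distribution $\omega'$ on short edges as follows. Choose a cluster $A=A(u,L)$ as for $\omega$. Choose $x=(e,p)\in A$, a triple $e'\ni u$ and $t\in S$ independently and uniformly, and put $y=(e',p+t\theta_{s(u)})$. Both $x$ and $y$ are uniform on $X$.

Call $S$ *$\lambda$-biased* if
$$\Big|\frac1{|S|}\sum_{t\in S}e^{2\pi i\,at/m}\Big|\le\lambda\qquad\text{for all }a\in F\setminus\{0\}.$$

**Lemma 5.** *Let $M$ be a positive integer, and let $S$ be $M^{-2}$-biased. Every tree $T$ on $X$ satisfies*
$$\mathbb E_{\omega'}\,\kappa_T\le\mathbb E_\omega\,\kappa_T+16/M .$$

The expander mixing argument shows that short edges sample equality tests well. We then approximate $\kappa_T$ by a sum of a bounded number of equality tests, one for each way in which two points can reach a common ancestor.

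*Proof.* Put $\lambda=M^{-2}$.

**Claim 4.** *For any two maps $\phi,\psi$ defined on $X$,*
$$\Pr_{\omega'}[\phi(x)=\psi(y)]\le\Pr_{\omega}[\phi(x)=\psi(y)]+\lambda .$$

*Proof of the claim.* Condition on the cluster $A=A(u,L)$, and parametrize $L$ by $F$ in the direction $\theta_{s(u)}$. For $P\subseteq A$ and $p\in L$, let $g_P(p)$ be the fraction of triples $e\ni u$ with $(e,p)\in P$. Then $\mathbb E\,g_P^2\le\mathbb E\,g_P=|P|/|A|$.

Fourier expansion on $F$, the bias bound and the Cauchy–Schwarz inequality give
$$\Pr_{\omega'}[x\in P,\ y\in P'\mid A]=\mathbb E_{p,t}\ g_P(p)\,g_{P'}(p+t)\le\frac{|P||P'|}{|A|^2}+\lambda\frac{\sqrt{|P||P'|}}{|A|}.$$
Sum this over all values $z$, with $P=\phi^{-1}(z)\cap A$ and $P'=\psi^{-1}(z)\cap A$. The first terms add up to the conditional probability under $\omega$. The second terms add up to at most $\lambda$, again by Cauchy–Schwarz. ⋄

View $T$ as a continuous rooted tree and attach an infinite ray above its root. Put $w=R/M$. *Mark* every point of this tree whose signed depth is an integer multiple of $w$. Let $a_0(x),a_1(x),\dots$ be the marks on the upward ray from $x$, in order. Then
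$$iw\le d_T(x,a_i(x))<(i+1)w .$$
Define
$$C(x,y):=\#\{(i,j):\ i+j<M,\ a_i(x)=a_j(y)\}.$$

**Claim 5.** $|\kappa_T(x,y)-2w\,C(x,y)|\le3w$ *for all $x,y\in X$.*

*Proof of the claim.* Let $a_{i_0}(x)=a_{j_0}(y)$ be the first common mark, and put $\rho=i_0+j_0$. The distances from $x$ and $y$ to this mark sum to a number in $[\rho w,\rho w+2w)$. The mark lies less than $w$ above the point where the two rays meet. Hence $|d_T(x,y)-\rho w|\le2w$, and therefore
$$\big|\kappa_T(x,y)-w\max\{0,M-\rho\}\big|\le2w .$$
The common marks correspond exactly to the pairs $(i_0+b,\,j_0+b)$ with $b\ge0$. So $C(x,y)=\lceil\max\{0,M-\rho\}/2\rceil$, and the claim follows. ⋄

The function $C$ is a sum of at most $M^2$ equality tests. By Claim 4, $\mathbb E_{\omega'}C\le\mathbb E_\omega C+1$. Applying Claim 5 under both distributions gives
$$\mathbb E_{\omega'}\kappa_T\le\mathbb E_\omega\kappa_T+8w,$$
and $8w\le16/M$. ∎

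### 4.4 Hardness for HSTs, Trees and Spanning Trees

*Proof of Theorem 1.* Put $\delta:=\gamma/1000$ and $M:=\lceil6400/(\beta\gamma)\rceil$.

**Choice of constants.** Small biased lists exist by the random construction of Alon and Roichman [3]. Let $m>2M^2+1$ be prime, and draw $\lceil18M^4\ln(5m)\rceil$ nonzero elements of $F$ independently and uniformly. Each nontrivial character has expectation $-1/(m-1)$.

Apply Hoeffding's inequality to the real and imaginary parts of each character average. With positive probability, all of them are within $M^{-2}/3$ of their expectations. The list $S$ is then $M^{-2}$-biased.

For such a list, the number $K$ of Lemma 4 is polylogarithmic in $m$. Fix $m$ so large that $6K/m\le\beta\gamma/400$. Both $m$ and $S$ depend only on $\beta$ and $c$, so $(X,d)$ is computable in polynomial time. If $\beta=1$ and $c=5/3$, then $\ell=1$ and $d=d_0$ takes only the values $1$ and $2$ on distinct points.

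**Yes-instances.** The trees of Lemma 3 dominate $d$, because $d\le d_0$. Choose one of them uniformly, and consider the edges that define $d$.

- An edge of length $\ell$ or $1$ has expected tree distance at most $\Delta=c\ell\le c$.
- An edge of length $R$ has tree distance at most $R$.

So each edge is stretched by at most $c$ in expectation. Summing along shortest paths shows that the distortion is at most $c$.

**No-instances.** By Lemmas 2, 4 and 5, every tree $T$ dominating $d$ satisfies
$$\mathbb E_{\omega'}\kappa_T\le\frac\beta3-\frac{\beta\gamma}{96}+\frac{\beta\gamma}{400}+\frac{\beta\gamma}{400}\le\beta\Big(\frac13-\frac\gamma{200}\Big).\tag{2}$$

Let $|X'|\ge(1-\delta)|X|$, and let $T$ be any tree dominating $d$ on $X'$. Attach each point of $X\setminus X'$ to $T$ by a new edge of length $2$. The extended tree dominates $d$ on all of $X$, so (2) applies to it.

Let $\omega''$ be $\omega'$ conditioned on both endpoints lying in $X'$. This event has probability at least $1-2\delta$. Since $\kappa_T\ge0$,
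$$\mathbb E_{\omega''}\,d_T\ \ge\ R-\frac{\beta(1/3-\gamma/200)}{1-2\delta}\ \ge\ R-\beta\Big(\frac13-\frac\gamma{400}\Big)=\Delta+\frac{\beta\gamma}{400}.$$

This holds for every tree dominating $d$ on $X'$. Hence every distribution over such trees gives some short edge inside $X'$ an expected tree distance of at least $\Delta+\beta\gamma/400$. That edge has length $\ell=\Delta/c$, and $\Delta\le5/3$. Therefore
$$D_{\rm tree}(X')\ge c\Big(1+\frac{3\beta\gamma}{2000}\Big)>(1+\delta\beta)c . \qquad ∎$$

For spanning trees, we make the inner nodes of the three HSTs part of the input graph.

*Proof of Theorem 2.* Start with the instance $(X,d)$ of Theorem 1. The graph $G$ has the vertices $X$, a *hub* $v_A$ for each cluster $A$, and a root $o$. Its edges are:

- the short edges, of length $\ell$;
- the edges $xv_A$ for $x\in A$, of length $1/2$;
- the edges $v_Ao$, of length $\beta/2$.

A path between points of $X$ splits into short edges, passages through one hub, and passages through $o$. A passage through one hub has length $1$ and connects two points of a cluster. A passage through $o$ has length $R$ and can connect any two points that share no cluster. So the metric of $G$ restricts to $d$ on $X$. In a no-instance, Theorem 1 gives $D_{\rm tree}(G)>(1+\delta\beta)c$.

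In a yes-instance, choose $j\in\{0,1,2\}$ uniformly. Keep all edges at $o$, and join each $x\in X$ to the hub of the unique cluster $A(u,L)\ni x$ with $u\in H_j$. This is a spanning tree that agrees with $T_j$ on $X$. So short edges have expected stretch at most $c$.

An edge $xv_A$ is kept with probability $1/3$. Otherwise its endpoints are at distance $1/2+\beta$. Its expected stretch is thus $1+4\beta/3\le c$. Summing along shortest paths gives $D_{\rm span}(G)\le c$.

If $\beta=1$ and $c=10/3$, every edge of $G$ has length $1/2$, and rescaling makes $G$ unweighted. ∎

*Proof of Corollaries 1 and 2.* Membership in NP is Proposition 2. For $D_1$, $D_{\rm tree}$ and $D_{\rm span}$, apply Theorems 1 and 2 with $\beta=\min\{1,3(c-1)/4\}$. For $D_k$, apply Theorem 1 with $\beta=k-1$. The claims on approximation and outliers follow with $\beta=1$, since a 2-HST is a $k$-HST for every $k\in[1,2]$. ∎

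## 5 Future Work

**Approximation for general trees.** For ultrametrics, Corollary 1 and [19] show that the best achievable ratio is a constant greater than $1$, unless P = NP. Its value is unknown. For general trees and spanning trees the gap is much wider.

**Open Problem 1.** Can $D_{\rm tree}$ or $D_{\rm span}$ be approximated within a constant factor in polynomial time?

**The remaining HSTs.** Our results do not cover 2-HSTs with $1<c<5/3$, or $k$-HSTs with $k>2$. The second restriction comes from (T2), which fails once the union of two intersecting clusters has diameter less than $R$. A cluster system of large girth might remove it.
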